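\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\mres}{mRes}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hierarchies of multiplicative $W$-algebras]{The Lenard-Magri scheme for multiplicative
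$W$-algebras and completeness of the associated hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of De Sole, Kac, Valeri and Wakimoto that the Lenard-Magri
sequences of the multiplicative $W$-algebra $\mc W_N$ and of its local subalgebra
$\mc A_N$ are infinite. We then determine all symmetries, cosymmetries, invariant local
Poisson structures and rational recursion operators of every non-zero equation in the two
hierarchies, and in a family of reductions which contains the Bogoyavlensky lattices.
In particular, the Mar\'i Beffa-Wang lattice has exactly two independent local Poisson
structures, and the Bogoyavlensky lattice of order $p\geq2$ has exactly one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiplicative Poisson vertex algebras, introduced in \cite{DSKVW20} and developed in
\cite{DSKVW19}, provide an algebraic language for Hamiltonian differential-difference
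equations. A central example is the multiplicative $W$-algebra $\mc W_N$, $N\geq2$,
which encodes the $q$-deformed $W$-algebra of \cite{FR96}.

Recall that $\mc W_N$ is the algebra of difference polynomials in $u_1,\dots,u_{N-1}$,
with shift automorphism $S$, and that it carries two compatible Poisson structures,
a local one $H$ and a non-local one $K$. Put $u_N=1$. By \cite[Thm.9.8]{DSKVW19}, both
structures become local on the difference algebra $\mc A_N$ generated by
\begin{equation}\label{eq:miura}
x_j=\frac{u_{j+1}}{u_1S(u_1)\cdots S^j(u_1)}\,,\qquad 1\leq j\leq N-1\,.
\end{equation}
The first step of the Lenard-Magri scheme, started from $\log u_1$, produces the equation
\begin{equation}\label{eq:W}
\frac{du_j}{dt}=S^{-1}\Big(\frac{u_{j+1}}{u_1}\Big)-\frac{u_{j+1}}{S^j(u_1)}\,,
\end{equation}
which on $\mc A_N$ takes the form (here $x_N=0$)
\begin{equation}\label{eq:A}
\frac{dx_j}{dt}=x_j(S^j-S^{-1})x_1+(S^{-1}-1)x_{j+1}\,.
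\end{equation}
These lattices go back to Mar\'i Beffa and Wang \cite{MBW13}. For $N=2$ they are the
modified Volterra and the Volterra lattices, and for $N=3$ equation \eqref{eq:A} is the
Belov-Chaltikian lattice \cite{BC93}. De Sole, Kac, Valeri and Wakimoto showed that for
$N=2$ the scheme never stops, and conjectured the same, for both lattices, when $N\geq3$
\cite[Sec.1, 4.3, 9.4]{DSKVW19}.

Several closely related results are known. Ilyina and Krichever \cite{IK17} obtained
\eqref{eq:W}, up to a reflection, from a triangular reduction of the two-dimensional Toda
hierarchy, and described it on periodic operators by two families of symplectic forms.
Mar\'i Beffa \cite{MB23} proved that a different family of functionals, the traces of
fractional powers of a periodic difference operator, is in involution for both structures.
Recently Carpentier \cite{Car26} constructed infinitely many commuting Lax flows and
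conserved densities for a large class of lattices, which includes \eqref{eq:A} and its
reductions \eqref{eq:Apm} below. He showed that there are no other flows of Lax form with
a polynomial auxiliary operator, and he left the Hamiltonian structures open.
Thus the existence of infinitely many commuting flows is not new.

Our first result, Theorem \ref{thm:LM}, is the conjecture itself. For every $N$, and for
both lattices, the Lenard-Magri sequence is given by the densities
\begin{equation}\label{eq:h}
h_0=\log u_1\,,\qquad h_k=-\frac1k\mres L^{-k}\quad(k\geq1)\,,\qquad
L=\sum_{j=1}^Nu_jS^j\,,
\end{equation}
where $L$ is inverted in increasing powers of $S$, and $\mres$ is the coefficient of $S^0$.
Up to normalization and a reflection, the $h_k$ with $k\geq1$ are the densities of
\cite{Car26}. The proof is short, and follows the classical argument of \cite{Adl79}.

Most of the paper is devoted to showing that nothing has been missed by this construction.
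Here we treat also the reductions
\begin{equation}\label{eq:Apm}
\frac{dw_j}{dt}=(S^{-p}-1)w_{j+1}+w_j(1+S+\dots+S^{pj})(1-S^{-p})w_1\,,\qquad1\leq j\leq m\,,
\end{equation}
where $w_{m+1}=0$. For $p=1$ this is \eqref{eq:A}, and for $m=1$ it is the Bogoyavlensky
lattice $\frac{dw}{dt}=w\sum_{i=1}^p(S^i-S^{-i})w$. Take any non-zero equation in the
hierarchy of \eqref{eq:W} or \eqref{eq:Apm}. We prove the following.
\begin{enumerate}[(a)]
\item Its symmetries are exactly the linear combinations of the flows of the hierarchy
(Theorem \ref{thm:sym}).
\item Its integrals of motion are, modulo those with zero variational derivative, the linear
combinations of the $\tint h_k$ (of the reductions of the $\tint h_{pk}$, for \eqref{eq:Apm})
and, for \eqref{eq:W}, of $\tint u_{N-1}$ (Theorem \ref{thm:cosym}).
\item The local Poisson structures which it preserves form a space of dimension $2$ for
\eqref{eq:A}, and of dimension $1$ for \eqref{eq:W} and for \eqref{eq:Apm} with $p\geq2$
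(Theorem \ref{thm:local}).
\item Its rational recursion operators are the rational functions of a single one
(Theorem \ref{thm:rational}).
\end{enumerate}
No Lax form, polynomiality or bound on the order is assumed. We only require that the functions
involved depend on finitely many variables, and not explicitly on time or on the lattice site.
By (c), the lattice \eqref{eq:A} has no third local Poisson structure, unlike the Toda lattice
\cite[Sec.10.1]{DSKVW19}.

The analysis of leading terms in Section \ref{sec:lead} is a matrix version of a basic tool of
the symmetry approach to integrability, see \cite{Yam06,Adl14}. It shows that a symmetry agrees
with a member of the hierarchy up to terms with no negative shifts. To get rid of these terms
we use (c), which is therefore proved first, in Section \ref{sec:poisson}.

All algebras are over a field $\mb F$ of characteristic $0$, and we write
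$[n]=1+S+\dots+S^{n-1}$.

\section{Evolution difference equations and Poisson structures}

\subsection{Difference functions and pseudodifference operators}

Let $\mc V$ be an algebra of difference functions in $w_1,\dots,w_m$
\cite[Def.3.2]{DSKVW19}. Thus $\mc V$ is a commutative algebra containing the polynomials in the
variables $w_{j,n}=S^n(w_j)$, with an automorphism $S$ and commuting derivations
$\partial/\partial w_{j,n}$, such that
$S\circ\partial/\partial w_{j,n}=\partial/\partial w_{j,n+1}\circ S$ and each element is killed
by almost all of them. We say that $f$ \emph{depends on the site} $n$ if
$\partial f/\partial w_{j,n}\neq0$ for some $j$. We always assume that
\begin{equation}\label{eq:const}
\text{an element of $\mc V$ which depends on no site lies in $\mb F$.}
\end{equation}
Laurent polynomials, rational functions, and smooth functions on a connected domain give
examples. If $g$ has first site $a$ and last site $b$, then $\sum_{i=s}^tc_iS^i(g)$, with
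$c_i\in\mb F$ and $c_sc_t\neq0$, has first site $a+s$ and last site $b+t$. In particular, for
$n\geq1$, the kernel of $S^n-1$ is $\mb F$ and the kernel of $[n]$ is zero.
We write $\tint$ for the quotient map $\mc V\to\mc V/(S-1)\mc V$.

All pseudodifference operators are expanded in \emph{increasing} powers of $S$. For
$M=\sum_{n\geq l}M_nS^n\in\Mat_m\mc V((S))$ with $M_l\neq0$, we call $l=\ord M$ the
\emph{order} and $M_lS^l$ the \emph{leading term}. We call $M$ \emph{non-degenerate} if $M_l$ is
invertible, in which case $M$ is invertible, and \emph{local} if the sum is finite.
If $\mc V$ is a field, $M$ is \emph{rational} if its entries lie in the skewfield of fractions
$\mc V(S)\subset\mc V((S))$ of $\mc V[S]$. We denote by $M_+$ and $M_-$ the parts with $n\geq0$
and $n<0$, and by $e_1,\dots,e_m$ the standard basis of column vectors.
The adjoint of a local operator is defined by $(fS^n)^*=S^{-n}\circ f$ and transposition.

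\subsection{Symmetries, cosymmetries and recursion operators}

For $P\in\mc V^m$ consider the evolutionary vector field and the Frechet derivative
$$
\partial_P=\sum_{j,n}S^n(P_j)\frac{\partial}{\partial w_{j,n}}\,,\qquad
(D_P)_{ji}=\sum_n\frac{\partial P_j}{\partial w_{i,n}}S^n\,.
$$
The bracket $[P,Q]=\partial_PQ-\partial_QP$ satisfies
\begin{equation}\label{eq:frechet}
D_{[P,Q]}=\partial_P(D_Q)-\partial_Q(D_P)-[D_P,D_Q]\,.
\end{equation}

\begin{definition}
A \emph{symmetry} of $P$ is $Q\in\mc V^m$ such that $[P,Q]=0$. A \emph{cosymmetry} is
$\gamma\in\mc V^m$ such that $\partial_P\gamma+D_P^*\gamma=0$. An operator
$M\in\Mat_m\mc V((S))$ is a \emph{recursion operator} if $\partial_P(M)=[D_P,M]$, and it is
\emph{invariant} if
$$
\mc L_PM:=\partial_P(M)-D_PM-MD_P^*=0\,.
$$
\end{definition}

The following standard facts are immediate from the definitions and \eqref{eq:frechet}.
We have $[\mc L_P,\mc L_Q]=\mc L_{[P,Q]}$. Products and inverses of recursion operators are
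recursion operators. If $B$ is invariant and invertible, then $M$ is invariant if and only if
$MB^{-1}$ is a recursion operator. A local invariant operator maps cosymmetries to symmetries.
The variational derivative of an integral of motion is a cosymmetry.

Finally, let $B$ be a local Poisson structure. By \cite[Lem.2.5, Sec.3.3]{DSKVW19}, the map
$\tint h\mapsto B\frac{\delta h}{\delta w}$ is a Lie algebra homomorphism, and its image acts by
derivations of the $\lambda$-bracket. The last statement means that $B$ is invariant for every
$P=B\frac{\delta h}{\delta w}$. We adjoin a logarithm to $\mc V$ when $h$ requires it.

\subsection{The Poisson structures of $\mc W_N$ and $\mc A_N$}

Let $r=N-1$, $u_N=1$, and $u_j=0$ for $j>N$. Define $x_j$ by \eqref{eq:miura}, and let
$$
\mc R_u=\mb F[u_{j,n},u_{1,n}^{-1}]\,\supset\,\mc R_x=\mb F[x_{j,n},x_{r,n}^{-1}]
\qquad(1\leq j\leq r,\ n\in\mb Z)\,.
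$$
The $x_{j,n}$ are algebraically independent. In \cite{DSKVW19}, $x_r$ is denoted by $v_1$, and
$x_j$ by $v_{j+1}$ for $j<r$. The Poisson structures of $\mc W_N$ are the $r\times r$ matrices
\begin{align}
H_{ji}&=S^{-i}\circ u_{i+j}-u_{i+j}S^j\,,\label{eq:H}\\
K_{ji}&=\Big(\sum_{n=1}^j-\sum_{n=i}^{i+j-1}\Big)u_nS^{n-i}\circ u_{i+j-n}
+u_j\frac{(S^N-S^j)(1-S^{-i})}{S^N-1}\circ u_i\,.\label{eq:K}
\end{align}
The Frechet derivative $G$ of $x$ with respect to $u$ has the non-zero entries
\begin{equation}\label{eq:G}
G_{j1}=-x_j[j+1]\circ u_1^{-1}\,,\qquad
G_{j,j+1}=\big(u_1S(u_1)\cdots S^j(u_1)\big)^{-1}\quad(j<r)\,.
\end{equation}

\begin{theorem}[{\cite[Sec.9.4, Thm.9.8, and Sec.5.5 for $N=2$]{DSKVW19}}]\label{thm:source}
The operator $H$ is a local Poisson structure on $\mc R_u$. The operators $H_x=GHG^*$ and
$K_x=GKG^*$ have coefficients in $\mc R_x$, and they are compatible local Poisson structures.
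\end{theorem}

We grade $\mc R_u$ by $\deg u_{j,n}=\frac jN-1$, so that $\deg x_{j,n}=j$. The coefficients of
$K_{ji}$ and $H_{ji}$ have degrees $\deg u_i+\deg u_j$ and $\deg u_i+\deg u_j+1$. Those of
$(K_x)_{ji}$ and $(H_x)_{ji}$ have degrees $i+j$ and $i+j+1$.

\begin{lemma}\label{lem:nondeg}
Let $\Delta=\diag(S,S^2,\dots,S^r)$. The operators $H\Delta$, $K\Delta$, $G$,
$\Delta^{-1}G^*\Delta$ are non-degenerate over $\mc R_u$, of orders $0,1,0,-1$.
The operators $H_x\Delta$, $K_x\Delta$ are non-degenerate over $\mc R_x$, of orders $-1,0$.
\end{lemma}
\begin{proof}
The coefficient of $S^0$ in $H_{ji}S^i$ is $S^{-i}(u_{i+j})$. The coefficient of $S$ in
$K_{ji}S^i$ is $-u_1^2$ if $i=j=1$, is zero if exactly one of $i,j$ equals $1$, and is
$u_1S^{1-i}(u_{i+j-1})$ if $i,j\geq2$. No lower powers occur, and both matrices are invertible
since $u_N=1$ and $u_j=0$ for $j>N$. By \eqref{eq:G}, every non-zero entry of $G$ has order $0$
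and every non-zero entry of $\Delta^{-1}G^*\Delta$ has order $-1$. In both cases the determinant
of the leading coefficient is, up to sign, a product of shifts of $u_1^{-1}$.

Now $H_x\Delta=G(H\Delta)(\Delta^{-1}G^*\Delta)$, and similarly for $K_x$. It remains to note
that a unit of $\mc R_u$ lying in $\mc R_x$ does not involve $x_1,\dots,x_{r-1}$, hence is a
multiple of a Laurent monomial in the $x_{r,n}$.
\end{proof}

Since $G$ is non-degenerate of order $0$, an element of $\mc R_x$ has the same first site in the
variables $x$ and in the variables $u$.

\section{The Lenard-Magri scheme}

\subsection{The Poisson structures in terms of the Lax operator}

Let $L$ be as in \eqref{eq:h} and let $T=u_1S$. Then $T\circ f=S(f)T$, and
$$
L=\sum_{j=0}^rx_jT^{j+1}\,,\qquad x_0=1\,.
$$
We identify $P\in\mc R_u^r$ with the operator $\sum_{j=1}^rP_jS^j$. If this operator equals
$\sum_iF_iT^i$, so that $F_N=0$, then \eqref{eq:G} gives
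\begin{equation}\label{eq:GP}
(GP)_j=F_{j+1}-x_j[j+1]F_1\,.
\end{equation}
For $X\in\mc R_u((S))$ put
$$
\Phi(X)=L(XL)_+-(LX)_+L=(LX)_-L-L(XL)_-\,.
$$
The two expressions show that $\Phi(X)$ involves only $S,\dots,S^r$. The next lemma is a local
form of the description of the two brackets used in \cite{IMB22,MB23}.

\begin{lemma}\label{lem:lax}
Let $X=\sum_iS^{-i}\circ\xi_i\in\mc R_u((S))$ and $\xi=(\xi_1,\dots,\xi_r)^T$.
\begin{enumerate}[(a)]
\item $H\xi$ is the part of $[X_-,L]$ containing the positive powers of $S$.
\item The operator $KG^*$ is local. If $\xi=G^*\eta$ and $\mres[L,X]=0$, then
$(KG^*)\eta=\Phi(X)$. For any $\eta$, both conditions hold for
\begin{equation}\label{eq:Xeta}
X_\eta=\sum_{j=0}^rT^{-j-1}\circ\eta_j\,,\qquad\text{where }\
\eta_0=-\sum_{j=1}^r[j+1]^*(x_j\eta_j)\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $XL=\sum_{i,l}S^{-i}(\xi_iu_l)S^{l-i}$ and $LX=\sum_{i,l}u_lS^{l-i}(\xi_i)S^{l-i}$.
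This gives (a). Only $\xi_1,\dots,\xi_N$ contribute to $\Phi(X)$, and the coefficient of $S^j$ in
$\Phi(X)$ is
$$
\sum_{i=1}^r\Big(\sum_{n=1}^j-\sum_{n=i}^{i+j-1}\Big)u_nS^{n-i}(u_{i+j-n}\xi_i)
+u_j(S^N-S^j)f\,,\qquad f=-S^{-N}(\xi_N)\,.
$$
The condition $\mres[L,X]=0$ reads
\begin{equation}\label{eq:f}
(S^N-1)f=\sum_{i=1}^r(1-S^{-i})(u_i\xi_i)\,.
\end{equation}
For $X=X_\eta$ we have $\xi=G^*\eta$ and $\xi_N=x_r\eta_r$, by \eqref{eq:G}, and
$$
\mres[L,X_\eta]=(1-S^{-1})\eta_0+\sum_{j=1}^r(1-S^{-j-1})(x_j\eta_j)=0\,.
$$
Since $\eta$ is arbitrary, \eqref{eq:f} shows that the row
$\big((S^N-1)^{-1}(1-S^{-i})\circ u_i\big)_i$ composed with $G^*$ is the local operator
$\eta\mapsto-S^{-N}(x_r\eta_r)$. Comparing with \eqref{eq:K}, we see that $KG^*$ is local and
$(KG^*)\eta=\Phi(X_\eta)$. For any other $X$ as in (b), $f$ changes by a constant, which is
killed by $S^N-S^j$.
\end{proof}

Thus $K=(KG^*)(G^*)^{-1}$ is a ratio of local operators. As usual for non-local structures
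\cite{DSK13}, $K\xi$ stands for $(KG^*)\eta$ when $\xi=G^*\eta$.

\subsection{The Lenard-Magri sequences of $\mc W_N$ and $\mc A_N$}

Put $\rho_k=\mres L^{-k}$, $k\geq1$. Since $L=(1-U)T$ with $U=-\sum_{j\geq1}x_jT^j$, we have
$$
L^{-k}=\Big(T^{-1}\sum_{s\geq0}U^s\Big)^k\,.
$$
Hence $\rho_k$ is a sum of words in the letters $T^{-1}$, used $k$ times, and $-x_jT^j$.
It is a polynomial of degree $k$ in the $x_{j,n}$ with $n\geq-k$. There is no cancellation,
because a monomial with $s$ factors always comes with the sign $(-1)^s$. The word
$T^{-pk}(-x_pT^p)^k$ shows that, for $1\leq p\leq r$,
\begin{equation}\label{eq:monomial}
\rho_{pk}\ \text{ contains the monomial }\ x_{p,-pk}\cdots x_{p,-2p}\,x_{p,-p}\,.
\end{equation}
With $h_k$ as in \eqref{eq:h}, define for $k\geq0$
$$
P^{(k)}=[(L^{-k})_-,L]=[L,(L^{-k})_+]\,,\qquad\xi^{(k)}=\frac{\delta h_k}{\delta u}\,,
$$
and let $\eta^{(k)}=\frac{\delta h_k}{\delta x}$ for $k\geq1$, and
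$\eta^{(0)}=-\frac1N\frac{\delta\log x_r}{\delta x}$. Note that $P^{(0)}=0$, and that $P^{(1)}$ and
$GP^{(1)}$ are the right hand sides of \eqref{eq:W} and \eqref{eq:A}.

\begin{theorem}\label{thm:LM}
For all $N\geq2$ and $k\geq0$ we have $\xi^{(k)}=G^*\eta^{(k)}$ and
\begin{align*}
&K\xi^{(k)}=P^{(k)}\,,&&H\xi^{(k)}=P^{(k+1)}\,,\\
&K_x\eta^{(k)}=GP^{(k)}\,,&&H_x\eta^{(k)}=GP^{(k+1)}\,.
\end{align*}
The corresponding functionals are linearly independent and in involution for both structures.
The flows $P^{(k)}$, $k\geq1$, are linearly independent, commute, and leave $H$ and $K$ invariant.
The same holds for the flows $GP^{(k)}$ and the structures $H_x$, $K_x$.
\end{theorem}
\begin{proof}
The equality $\xi^{(k)}=G^*\eta^{(k)}$ is the chain rule for $k\geq1$, and follows from
\eqref{eq:G} for $k=0$. Since $\tint\mres$ vanishes on commutators,
$\tint\partial_Qh_k=\tint\mres(L^{-k-1}\circ Q)$ for every $Q\in\mc R_u^r$ and $k\geq1$.
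Therefore $\xi^{(k)}$ is the vector attached in Lemma \ref{lem:lax} to $X=L^{-k-1}$.
This holds for $k=0$ too, as $(L^{-1})_-=S^{-1}\circ u_1^{-1}$. Since $[L,X]=0$, the lemma gives
$K\xi^{(k)}=\Phi(L^{-k-1})=P^{(k)}$ and $H\xi^{(k)}=P^{(k+1)}$. Applying $G$ we get the other two
relations.

By these relations and skewadjointness,
$\tint\eta^{(j)}\cdot K_x\eta^{(k)}=\tint\eta^{(j+1)}\cdot K_x\eta^{(k-1)}$ for $k\geq1$.
Iterating, this equals $\tint\eta^{(j+k)}\cdot K_x\eta^{(0)}=0$. Involutivity for all the
structures follows. By Theorem \ref{thm:source}, the flows commute and leave $H$, $H_x$, $K_x$
invariant. For $P=P^{(k)}$ the chain rule gives $D_{GP}\,G=\partial_P(G)+GD_P$, where $D_{GP}$ is
taken in the variables $x$. Hence $\mc L_{GP}K_x=G(\mc L_PK)G^*$, and $\mc L_PK=0$ by Lemma
\ref{lem:nondeg}.

Finally, the coefficient of $S$ in $[L,(L^{-k})_+]$ and formula \eqref{eq:GP} give
\begin{equation}\label{eq:component}
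P^{(k)}_1=u_1(S-1)\rho_k\,,\qquad(GP^{(k)})_r=x_r(1-S^N)\rho_k\,.
\end{equation}
By \eqref{eq:monomial} both elements have first site $-k$. So the flows are linearly independent,
and then so are the $\xi^{(k)}$ and the $\eta^{(k)}$.
\end{proof}

\begin{example}
We have $\tint h_1=\tint x_1$ and $\tint h_2=\tint\big(x_2-\frac12x_1^2-x_1S(x_1)\big)$.
The initial terms of the sequences in \cite[Sec.4.3]{DSKVW19} and \cite[Sec.9.4]{DSKVW19} are
$\xi^{(0)},\xi^{(1)}$ and $-\eta^{(0)},-\eta^{(1)}$ respectively. Hence Theorem \ref{thm:LM}
proves the conjecture in both cases.
\end{example}

\subsection{Reductions and the Bogoyavlensky lattice}\label{sec:red}

Let $r=pm$. Let $\pi$ be the quotient map of $\mc R_x$ by the difference ideal generated by the
$x_j$ with $p\nmid j$, and put $w_j=\pi(x_{pj})$. The \emph{reduction} of a vector or a matrix is
obtained by applying $\pi$ and keeping only the indices divisible by $p$.

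\begin{definition}\label{def:hier}
The \emph{hierarchy} $\mathrm A_{p,m}$ consists of the algebra $\mc R=\pi(\mc R_x)$ in the variables
$w_1,\dots,w_m$ and of the reductions
$$
\ms P^{(k)},\ \gamma^{(k)},\ \ms K,\ \ms R\quad\text{ of }\quad
GP^{(pk)},\ \eta^{(pk)},\ K_x,\ (H_xK_x^{-1})^p\,.
$$
The \emph{hierarchy} $\mathrm W_N$ consists of $\mc R=\mc R_u$, with $p=1$, $m=r$, $w_j=u_j$, and of
$\ms P^{(k)}=P^{(k)}$, $\gamma^{(k)}=\xi^{(k)}$, $\ms K=K$, $\ms R=HK^{-1}$.
In both cases, from now on $\Delta=\diag(S^p,S^{2p},\dots,S^{mp})$.
\end{definition}

\begin{proposition}\label{prop:red}
For each of these hierarchies the following holds.
\begin{enumerate}[(a)]
\item The $\ms P^{(k)}=\ms K\gamma^{(k)}$ commute. For each of them the $\gamma^{(l)}$ are
cosymmetries, $\ms K$ is invariant, and $\ms R$ is a recursion operator.
\item $\ms K\Delta$ and $\ms R$ are non-degenerate over $\mc R$, and $\ord\ms R=-p$.
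\item The coefficients of $\ms K_{ji}$ and $\ms R_{ji}$ have degrees $\deg w_j+\deg w_i$ and
$\deg w_j-\deg w_i+p$.
\item For $k\geq1$, some component of $\ms P^{(k)}$ has first site $-pk$.
\item For $\mathrm A_{p,m}$, $\ms K$ is a local Poisson structure, and $\ms P^{(1)}$ is the right
hand side of \eqref{eq:Apm}.
\end{enumerate}
\end{proposition}
\begin{proof}
For $p=1$ this has been proved above. In general, $\pi$ kills the homogeneous elements whose degree
is not divisible by $p$. Hence it kills the components of $GP^{(pk)}$ and $\eta^{(pk)}$ with
$p\nmid j$. It also makes $K_x$, $(H_xK_x^{-1})^p$ and $D_{GP^{(pk)}}$ block diagonal, with respect
to the splitting of the indices into multiples and non-multiples of $p$. It follows that $\pi$
intertwines $\partial_{GP^{(pk)}}$ with $\partial_{\ms P^{(k)}}$, and that $D_{GP^{(pk)}}$ reduces
to $D_{\ms P^{(k)}}$. So (a)--(c) are inherited from the case $p=1$. Part (d) follows from
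\eqref{eq:monomial} and \eqref{eq:component}.

Write the Jacobi identity for $K_x$ on three generators with indices divisible by $p$. Each term
with a derivative in a variable $x_{j,n}$, $p\nmid j$, contains an entry of an off-diagonal block of
$K_x$. Applying $\pi$ we thus get the Jacobi identity for $\ms K$. Lastly,
$\pi(L^{-p})_-=T^{-p}$, and \eqref{eq:GP} applied to $[T^{-p},\pi(L)]$ gives \eqref{eq:Apm}.
\end{proof}

\section{Leading terms and formal recursion operators}\label{sec:lead}

For the rest of the paper we fix one of the hierarchies of Definition \ref{def:hier}, an algebra of
difference functions $\mc V\supset\mc R$ in $w_1,\dots,w_m$ satisfying \eqref{eq:const}, and
$$
P=c_1\ms P^{(1)}+\dots+c_d\ms P^{(d)}\,,\qquad c_k\in\mb F\,,\ c_d\neq0\,.
$$
Unless stated otherwise, symmetries, cosymmetries, recursion operators and invariant operators are
those of $P$, with coefficients in $\mc V$.

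\subsection{The centralizer of the leading term}

Let $J=\sum_{j<m}e_je_{j+1}^T$ and $C(y)=J-ye_1^T$. By \eqref{eq:W} and \eqref{eq:Apm}, the leading
term of $D_{\ms P^{(1)}}$ is
$$
\ms A=\phi\,C(y)S^{-p}\,,
$$
where
\begin{align*}
&\phi=1\,,&&y_j=w_j&&\text{for }\mathrm A_{p,m}\,,\\
&\phi=S^{-1}(1/u_1)\,,&&y_j=S^{-1}(u_{j+1}/u_1)&&\text{for }\mathrm W_N\,.
\end{align*}
The elements $\phi$ and $y_j$ depend on a single site $s$, equal to $0$ and $-1$ respectively.
The shifts of the $y_j$ are algebraically independent. Since $\phi$ and $\det C(y)=\pm y_m$ are
units, $\ms A$ is invertible.

\begin{lemma}\label{lem:key}
Let $B\in\Mat_m\mc V$, $l\in\mb Z$ and $n\geq1$. If $BS^{-l}$ commutes with $\ms A^n$, then it is a
constant multiple of an integer power of $\ms A$.
\end{lemma}
\begin{proof}
Multiplying by a power of $\ms A$, we may assume that $0\leq l<p$. Write $\ms A^n=A_nS^{-np}$.
The invertible matrix $A_n$ depends only on the sites between $s-(n-1)p$ and $s$, and
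\begin{equation}\label{eq:comm}
B\,S^{-l}(A_n)=A_n\,S^{-np}(B)\,.
\end{equation}
Suppose that $B$ is not constant, with first site $a$ and last site $b$. Solving \eqref{eq:comm} for
$B$ we get $b\leq\max(s,b-np)$, so $b\leq s$. Solving it for $S^{-np}(B)$ we get
$a-np\geq\min(a,s-(n-1)p-l)$, so $a\geq s+p-l>s$. This is a contradiction. Hence
$B\in\Mat_m\mb F$.

Let $C'=C(S^{-p}y)\cdots C(S^{-(n-1)p}y)$. Either $l=0$ or $\phi=1$, so the scalar factors in
\eqref{eq:comm} cancel, and $B\,S^{-l}(C(y)C')=C(y)C'B$. The coefficient of $S^{-l}(y_j)$ gives
$$
(Be_j)\,\big(e_1^TS^{-l}(C')\big)=\delta_{l,0}\,e_j\,(e_1^TC'B)\,,\qquad1\leq j\leq m\,.
$$
The row $e_1^TC'$ is non-zero. Therefore $B=0$ if $l>0$, while for $l=0$ we get $Be_j=ce_j$ with $c$
independent of $j$.
\end{proof}

\begin{lemma}\label{lem:lead}
\begin{enumerate}[(a)]
\item For $k\geq1$, the leading terms of $D_{\ms P^{(k)}}$ and $\ms R^k$ are non-zero constant
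multiples of $\ms A^k$.
\item Let $M$ be a non-zero recursion operator, or let $M=D_Q$, where $Q$ is a symmetry and
$\ord D_Q<0$. Then the leading term of $M$ is a constant multiple of a power of $\ms A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (b) under the assumption that the leading term of $D_P$ is a multiple of $\ms A^d$.
The operator $\partial_P(M)-[D_P,M]$ is zero in the first case, and by \eqref{eq:frechet} it equals
$\partial_Q(D_P)$ in the second. In either case only the commutator can contain $S^{\ord M-dp}$.
So the leading term of $M$ commutes with $\ms A^d$, and Lemma \ref{lem:key} applies.

The assumption holds for $P=\ms P^{(1)}$. Together with Proposition \ref{prop:red}(a),(b), this gives
(a) for $\ms R$. By Proposition \ref{prop:red}(d) it also shows that the leading term of
$D_{\ms P^{(k)}}$ is a multiple of some $\ms A^{k'}$. As $\ms A$ is invertible, every component of
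$\ms P^{(k)}$ then has first site $-pk'$, so $k'=k$. This proves (a), hence the assumption, and (b),
for every $P$.
\end{proof}

\subsection{Formal recursion operators}

Since $\ord\ms R^{-1}=p>0$, the operator $f(\ms R)\in\Mat_m\mc R((S))$ is defined for every
$f\in\mb F((t^{-1}))$.

\begin{proposition}\label{prop:formal}
The recursion operators are the $f(\ms R)$, and the invariant operators are the $f(\ms R)\ms K$,
where $f\in\mb F((t^{-1}))$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lead}, we can raise the order of a non-zero recursion operator by subtracting a
multiple of a power of $\ms R$. Iterating, we get the first claim. The second follows, since $\ms K$
is invariant and invertible.
\end{proof}

\section{Local and rational Poisson structures}\label{sec:poisson}

Consider the homomorphism $a\mapsto\bar a$ from $\mc R_u$ to $\mb F$ given by $u_{1,n}\mapsto1$ and
$u_{j,n}\mapsto0$ for $2\leq j\leq r$. It sends $x_{r,n}$ to $1$ and the other $x_{j,n}$ to $0$, so it
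induces a homomorphism $\mc R\to\mb F$. It extends to a homomorphism
$\mc R((S))\to\mb F((S))$.

\subsection{Local structures}

\begin{theorem}\label{thm:local}
The space of local invariant operators is spanned by
\begin{enumerate}[(a)]
\item $K_x$ and $H_x$, for the hierarchy $\mathrm A_{1,m}$;
\item $\ms K$, for the hierarchy $\mathrm A_{p,m}$ with $p\geq2$;
\item $H$, for the hierarchy $\mathrm W_N$.
\end{enumerate}
All its elements are Poisson structures. It contains every local Poisson structure for which
$\frac{dw}{dt}=P$ is a Hamiltonian equation.
\end{theorem}
\begin{proof}
The listed operators are local and invariant, and their linear combinations are Poisson structures.
Conversely, by Proposition \ref{prop:formal} an invariant operator has the form
$\sum_ka_k\ms R^k\ms K$. The coefficients of $(\ms R^k\ms K)_{ji}$ have degree
$\deg w_i+\deg w_j+pk$. Hence, if the sum is local, so is each $\ms R^k\ms K$ with $a_k\neq0$.
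We have to find the $k\in\mb Z$ for which $\ms R^k\ms K$ is local.

Write $\doteq$ for equality up to a factor $cS^n$, $c\neq0$. By \eqref{eq:H}--\eqref{eq:G}, the only
non-zero entries of $\bar H$, $\bar K$, $\bar G$ are
\begin{align*}
&\bar H_{ji}\doteq1-S^N\quad(i+j=N)\,,\\
&\bar K_{11}\doteq(1-S^r)/[N]\,,\qquad\bar K_{ji}\doteq1-S^r\quad(i+j=N+1)\,,\\
&\bar G_{r1}=-[N]\,,\qquad\bar G_{j,j+1}=1\quad(j<r)\,.
\end{align*}
Consider first $\mathrm A_{p,m}$. The non-zero entries of $\bar K_x=\bar G\bar K\bar G^*$ are
$(\bar K_x)_{rr}\doteq(1-S^r)[N]$, and $(\bar K_x)_{ji}\doteq1-S^r$ for $i+j=r$. Therefore
$$
\det\bar{\ms K}\doteq(1-S^r)^m[N]\,.
$$
The entry $(j,i)$ of $H_xK_x^{-1}$ has degree $j-i+1$, and it specializes to zero unless $r$ divides
this number. So $\bar H_x\bar K_x^{-1}$ is the matrix of a weighted cycle of length $r$. Then
$\bar{\ms R}$ is the matrix of a weighted cycle of length $m$ with the same product of weights, and
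$$
\det\bar{\ms R}\doteq\frac{\det\bar H}{\det\bar K}\doteq\frac{(1-S^N)^r[N]}{(1-S^r)^r}\,.
$$
We obtain
\begin{equation}\label{eq:det}
\det(\bar{\ms R}^k\bar{\ms K})\doteq(1-S^N)^{rk}\,[N]^{k+1}\,(1-S^r)^{m-rk}\,.
\end{equation}
If $\ms R^k\ms K$ is local, this is a Laurent polynomial. Its order of vanishing at a primitive
$N$-th root of unity is $Nk+1$, so $k\geq0$. If $r\geq2$, its order of vanishing at a primitive
$r$-th root of unity is $m(1-pk)$, so $pk\leq1$. This proves (b), and also (a) for $r\geq2$.

For $r=1$ and $k\geq2$ the determinant gives no information, and we specialize differently.
Put $z=1/u_1$. Then $\ms R^k\ms K=GH(K^{-1}H)^{k-1}G^*$, where
$$
H=S^{-1}-S\,,\quad K^{-1}=-z(1+2S+2S^2+\cdots)\circ z\,,\quad G=-zS(z)(1+S)\circ z\,.
$$
Represent an operator $\sum_ia_iS^i$ by the infinite matrix $\big(S^n(a_{n'-n})\big)_{n,n'\in\mb Z}$.
This is compatible with products. Fix $l\geq4$, and set $S^n(z)=1$ for $n\in\{0,1,2\}$ and for
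$n\in\{l,l+1,l+2\}$, and $S^n(z)=0$ otherwise. Each factor $H$ stands between two factors $z$, so only
these six indices matter. On them $H$ and $K^{-1}$ become
$\left(\begin{smallmatrix}\alpha&0\\0&\alpha\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\beta&-2vv^T\\0&\beta\end{smallmatrix}\right)$, where
$$
\alpha=\begin{pmatrix}0&-1&0\\1&0&-1\\0&1&0\end{pmatrix},\qquad
\beta=-\begin{pmatrix}1&2&2\\0&1&2\\0&0&1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\1\\1\end{pmatrix}.
$$
For $e=(-1,0,1)^T$ we have $\alpha v=e$, $v^T\alpha=-e^T$, $\alpha\beta e=-2e$ and
$e^T\beta\alpha=-2e^T$. So the upper right block of $H(K^{-1}H)^{k-1}$ is
$$
-2\sum_{a+b=k-2}(\alpha\beta)^a\alpha v\,v^T\alpha(\beta\alpha)^b=2(k-1)(-2)^{k-2}\,ee^T\,.
$$
The row $0$ of $G$ is $-(1,1,0)$ on the first triple of indices, and the column $l$ of $G^*$ is
$-(1,1,0)^T$ on the second. Hence the entry $(0,l)$ of $\ms R^k\ms K$ is $2(k-1)(-2)^{k-2}\neq0$.
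Thus $S^l$ occurs in $\ms R^k\ms K$ for every $l\geq4$, which completes the proof of (a).

For $\mathrm W_N$, if $\ms R^k\ms K$ is local, so is $G\ms R^k\ms KG^*=(H_xK_x^{-1})^kK_x$. By (a),
$k=0$ or $1$. The value $k=0$ is excluded, since $\bar K_{11}$ has a pole at a primitive $N$-th root
of unity.
\end{proof}

\subsection{Rational structures}

\begin{theorem}\label{thm:rational}
Assume that $\mc V$ is a field. The rational recursion operators are the $f(\ms R)$, and the rational
invariant operators are the $f(\ms R)\ms K$, where $f\in\mb F(t)$.
\end{theorem}
\begin{proof}
A rational matrix which is invertible over $\mc V((S))$ has a rational inverse. Hence $\ms K^{\pm1}$,
$\ms R$, and all $f(\ms R)$ with $f\in\mb F(t)$ are rational. By Proposition \ref{prop:formal}, it
remains to show that $f\in\mb F((t^{-1}))$ is rational whenever $f(\ms R)$ is.

Let $F=\sum_nF_nS^n$ be an entry of $f(\ms R)$, so that $F_n\in\mc R$. There is a non-zero
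$b=\sum_{i=0}^lb_iS^i$ such that $b\circ F$ is local. Hence, for $n_0$ large, all minors of size $l+1$
of the matrix $\big(S^i(F_{n-i})\big)_{0\leq i\leq l,\,n\geq n_0}$ vanish. If $\sigma:\mc R\to\mb F$
is a homomorphism with $\sigma\circ S=\sigma$, the same is true for the matrix
$\big(\sigma(F_{n-i})\big)$. So the $\sigma(F_n)$ satisfy a linear recurrence for large $n$, and
$\sigma(F)\in\mb F(S)$.

For a positive integer $\kappa$, take $\sigma(a)=\kappa^{N\deg a}\bar a$ on homogeneous elements. By
Proposition \ref{prop:red}(c), $\sigma(\ms R)$ is conjugate, by a constant diagonal matrix, to
$\tau\bar{\ms R}$, where $\tau=\kappa^{Np}$. Therefore $f(\tau\bar{\ms R})\in\Mat_m\mb F(S)$ for
infinitely many $\tau$.

Let $\Omega$ be an algebraic closure of $\mb F$. The matrix $\bar{\ms R}$ is rational, and by Lemma
\ref{lem:lead} the value of $S^p\bar{\ms R}$ at $S=0$ is a non-zero multiple of $J-e_me_1^T$. The
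characteristic polynomial $t^m+1$ of the latter has simple roots. By Hensel's lemma, $\bar{\ms R}$ has
an eigenvalue $\mu\in\Omega((S))$ of order $-p$. The field $E=\Omega(S,\mu)$ is a finite extension of
$\Omega(\mu)$. Let $\Sigma\subset\mb P^1$ be its finite set of branch points. Applying
$f(\tau\bar{\ms R})$ to an eigenvector with entries in $E$, we find that $f(\tau\mu)\in E$.

Thus $t\mapsto\tau\mu$ embeds $\Omega(t,f)$ in $E$. It follows that $\Omega(t,f)$ is a finite extension
of $\Omega(t)$, with all branch points in $\tau\Sigma$. As this holds for infinitely many $\tau$, only
$0$ and $\infty$ can be branch points, and $\Omega(t,f)=\Omega(t^{1/n})$ for some $n$. This field lies
in $\Omega((t^{-1}))$ only if $n=1$. Hence $f\in\Omega(t)\cap\mb F((t^{-1}))=\mb F(t)$.
\end{proof}

\begin{remark}
A rational recursion operator for the Bogoyavlensky lattice was constructed by Wang \cite{Wan12}, who
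derived from it a second, non-local, Hamiltonian structure. Theorem \ref{thm:local}(b) shows that for
$p\geq2$ the non-locality cannot be avoided. Theorem \ref{thm:rational} describes all rational invariant
operators; we do not discuss the Jacobi identity for the non-local ones.
\end{remark}

\section{Symmetries and integrals of motion}

\subsection{Symmetries}

\begin{theorem}\label{thm:sym}
The $\ms P^{(k)}$, $k\geq1$, form a basis of the space of symmetries of $P$ in $\mc V^m$.
\end{theorem}
\begin{proof}
They are symmetries, and they are linearly independent by Lemma \ref{lem:lead}(a). Let $Q$ be any
symmetry. By Lemma \ref{lem:lead}, after subtracting a linear combination of the $\ms P^{(k)}$, we may
assume that $D_Q$ contains no negative powers of $S$. We show that then $Q=0$.

We first bound the positive powers. Let $\ms B=\ms R\ms K$ if $p=1$, and $\ms B=\ms K$ if $p\geq2$. This
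operator is local and invariant, and $\ms B\Delta$ is non-degenerate. Since $[\mc L_P,\mc L_Q]=0$, the
local operator $\mc L_Q\ms B$ is invariant too. By Theorem \ref{thm:local}, the order of
$(\mc L_Q\ms B)\Delta$ is at least $\ord(\ms B\Delta)$. The same is then true for the right hand side of
$$
(\ms B\Delta)(\Delta^{-1}D_Q^*\Delta)
=\partial_Q(\ms B\Delta)-D_Q\ms B\Delta-(\mc L_Q\ms B)\Delta\,.
$$
Hence $\Delta^{-1}D_Q^*\Delta$ contains no negative powers of $S$. Its entry $(i,j)$ is
$\sum_nS^{-pi-n}\circ\frac{\partial Q_j}{\partial w_{i,n}}S^{pj}$, so
\begin{equation}\label{eq:interior}
\frac{\partial Q_j}{\partial w_{i,n}}=0\quad\text{ unless }\quad0\leq n\leq p(j-i)\,.
\end{equation}
In particular $Q_1$ depends only on the site $0$, and the coefficient $B=(b_{ji})$ of $S^0$ in $D_Q$ is
lower triangular.

Next, the terms with $S^{-dp}$ in $\partial_P(D_Q)-[D_P,D_Q]=\partial_Q(D_P)$ say that the derivation
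$\theta=\partial_Q-[B,\,\cdot\,]$ kills $\ms A^d$. Applying $\theta$ to $[\ms A,\ms A^d]=0$, we see that
$\theta(\ms A)$ commutes with $\ms A^d$. By Lemma \ref{lem:key}, $\theta(\ms A)=c\ms A$ with $c\in\mb F$.
Then $0=\theta(\ms A^d)=dc\ms A^d$, so $\theta(\ms A)=0$. With $\psi=\partial_Q(\phi)/\phi$, this reads
\begin{equation}\label{eq:order0}
\psi\,C(y)-\partial_Q(y)e_1^T=B\,C(y)-C(y)\,S^{-p}(B)\,.
\end{equation}
Put $b_{m+1,i}=0$. As $B$ is lower triangular, the entry $(j,i+1)$ of \eqref{eq:order0} gives
$$
\psi\,\delta_{j,i}=b_{ji}-S^{-p}(b_{j+1,i+1})\,,\qquad1\leq i<m\,.
$$
By descending induction on $j$, $b_{ji}=0$ for $j>i$. So $B=\diag(b_1,\dots,b_m)$, and the above relation
and the first column of \eqref{eq:order0} become
\begin{equation}\label{eq:diag}
b_{j+1}=S^p(b_j-\psi)\quad(j<m)\,,\qquad
\partial_Q(y_j)=y_j\big(b_j-S^{-p}(b_1)-\psi\big)\,.
\end{equation}
Here $b_1=\partial Q_1/\partial w_1$ depends only on the site $0$.

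For $\mathrm A_{p,m}$ we have $\psi=0$ and $y=w$, so $Q_j=w_j(S^{p(j-1)}-S^{-p})b_1$. By
\eqref{eq:interior}, $Q_m$ does not depend on the site $-p$. Since $w_m$ is a unit, $b_1$ is constant, and
$Q=0$.

For $\mathrm W_N$ put $q=Q_1/u_1$, which depends only on the site $0$. Then $\psi=-S^{-1}(q)$ and
$b_r=S^{r-1}(b_1)+[r-1]q$, where $[0]=0$. Since $y_r=\phi$, the second equation in \eqref{eq:diag} with
$j=r$ becomes
$$
(S^{r-1}-S^{-1})b_1+(2S^{-1}+[r-1])q=0\,.
$$
Only $S^{r-1}(b_1)$ can depend on the site $r-1$, so $b_1$ is constant. Looking at the site $-1$ we then
find that $q$ is constant, and $(r+1)q=0$. Hence $Q_1=0$, $\psi=0$ and $B=0$. Now \eqref{eq:diag} gives
$\partial_Q(y_j)=0$ for all $j$, that is $Q=0$.
\end{proof}

\subsection{Cosymmetries and integrals of motion}

\begin{lemma}\label{lem:kernel}
On $\mc V^m$ we have $\Ker H=\mb Fe_r$ for $\mathrm W_N$, and $\Ker\ms K=\mb F\gamma^{(0)}$ for
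$\mathrm A_{p,m}$.
\end{lemma}
\begin{proof}
Clearly $He_r=0$. Let $H\xi=0$, $\xi\neq0$, and let $i$ be minimal with $\xi_i\neq0$. The row $N-i$ of $H$
gives $(S^N-1)\xi_i=0$, so $\xi_i=c$ is a non-zero constant. If $i<r$, the row $N-i-1$ gives
$$
S^{-i-1}(S^N-1)\xi_{i+1}=c(S^{-i}-1)u_r\,.
$$
The first and last sites of the right hand side are at distance $i<N$. The left hand side is either zero,
or its first and last sites are at distance at least $N$. Hence $i=r$.

For $\mathrm A_{p,m}$ we know that $\ms K\gamma^{(0)}=0$. Let $\ms K\gamma=0$. By Lemma \ref{lem:lax}(b) and
\eqref{eq:GP}, we have $(K_x\eta)_j=F_{j+1}-x_j[j+1]F_1$, where $\Phi(X_\eta)=\sum_iF_iT^i$. This is an
identity between local operators over $\mc R_x$ applied to $\eta$. So it remains valid after applying $\pi$,
and for $\eta$ with entries in $\mc V$. We take $\eta_{pj}=\gamma_j$ and the other components zero, and we
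work in $\mc V[T,T^{-1}]$, where $T\circ f=S(f)T$. Then
$$
L=\Lambda T\,,\qquad\Lambda=1+\sum_{j=1}^mw_jT^{pj}\,,\qquad
X:=X_\eta=\sum_{j=0}^mT^{-pj-1}\circ\gamma_j
$$
for some $\gamma_0\in\mc V$. Since $\pi(K_x)$ is block diagonal, $\pi(K_x)\eta=0$. The last component gives
$[N]F_1=0$, so $F_1=0$, and then $\Phi(X)=0$. In other words,
$$
\Lambda Y=(LX)_+\Lambda\,,\qquad\text{where }\ Y=T(XL)_+T^{-1}\,.
$$
Both $Y$ and $(LX)_+$ lie in $\mc D=\mc V[T^p,T^{-p}]$. Thus right multiplication by $Y$ is an endomorphism of
the left $\mc D$-module $\mc D/\mc D\Lambda$. This module is free over $\mc V$ with basis
$T^p,\dots,T^{mp}$, and $T^{-p}$ acts on coordinate vectors as $C(w)S^{-p}=\ms A$. By Lemma \ref{lem:key}, the
endomorphism is a constant $c$, so $Y-c\in\mc D\Lambda$.

Now $Y$ involves only $T^0,\dots,T^{mp}$, and the extreme coefficients of $\Lambda$ are units. Hence
$Y=c+g\Lambda$ with $g\in\mc V$, that is $(XL)_+=c+T^{-1}\circ gL$. The operator
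$$
X'=X-T^{-1}\circ g-c\,T^{-N}\circ w_m^{-1}
$$
therefore satisfies $(X'L)_+=0$. It involves only $T^{-1},\dots,T^{-N}$, while the highest term of $L$ is
$w_mT^N$. So $X'=0$, and $\gamma=c\,w_m^{-1}e_m$ is a multiple of $\gamma^{(0)}$.
\end{proof}

\begin{theorem}\label{thm:cosym}
A basis of the space of cosymmetries of $P$ in $\mc V^m$ is given by the $\gamma^{(k)}$, $k\geq0$, together
with $e_r=\frac{\delta u_{N-1}}{\delta u}$ in the case of $\mathrm W_N$. In particular, the variational
derivative of every integral of motion of $\frac{dw}{dt}=P$ is a linear combination of these vectors.
\end{theorem}
\begin{proof}
The $\gamma^{(k)}$ are cosymmetries by Proposition \ref{prop:red}. For $\mathrm W_N$, $P$ lies in the image of
$H$ and $He_r=0$. Hence $\tint u_{N-1}$ is an integral of motion, and $e_r$ is a cosymmetry.

Let $\gamma$ be any cosymmetry. For $\mathrm A_{p,m}$, $\ms K\gamma$ is a symmetry, so by Theorem
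\ref{thm:sym} it is a linear combination of the $\ms K\gamma^{(k)}=\ms P^{(k)}$, $k\geq1$. For $\mathrm W_N$,
$H\gamma$ is likewise a linear combination of the $H\gamma^{(k)}=\ms P^{(k+1)}$, $k\geq0$. In both cases Lemma
\ref{lem:kernel} shows that the listed vectors span. They are linearly independent because the $\ms P^{(k)}$
are.
\end{proof}

\begin{remark}
Assumption \eqref{eq:const} cannot be dropped. Suppose that $\epsilon\in\mc V$ depends on no site and
$S^N(\epsilon)=\epsilon$; one may think of an $N$-periodic function of the lattice point. Then, by
\eqref{eq:component}, $\tint\epsilon\log x_r$ is conserved by all the flows.
\end{remark}

\end{document}
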